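\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,mathtools,booktabs}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\ko}{\mathit{ko}}
\newcommand{\ku}{\mathit{ku}}
\newcommand{\KU}{\mathit{KU}}
\newcommand{\ksc}{\mathit{ksc}}
\newcommand{\tmf}{\mathit{tmf}}
\newcommand{\AH}{\mathrm{AH}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sh}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}[equation]{Lemma}
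\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Atiyah--Hirzebruch to Adams maps for general ring spectra]
{Atiyah--Hirzebruch to Adams maps for general ring spectra:\\ sharp bounds and products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Debray, Ye and Yu constructed a map from the Atiyah--Hirzebruch filtration to a reindexed Adams filtration for modules over $\ko$, the Adams summand, and other ring spectra that they call rising. We remove this hypothesis and determine how large the reindexing can be. For every connective $E_\infty$-ring $R$ over $H\F_p$, a reindexing can be read off from the Adams $E_2$-page of $R$. If $\pi_*R$ is Noetherian, we obtain an asymptotically optimal reindexing for the Adams filtration based on any $R$-algebra. In the mod $p$ case the error is bounded when the $E_\infty$-page is finitely generated. We work out $\tmf$ and self-conjugate $K$-theory. We also show that the monoidality conjecture of Debray, Ye and Yu is false for the Adams tower and true after d\'ecalage, and we construct multiplicative hastened Adams spectral sequences for the Postnikov truncations of any ring of finite type.
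\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

The twisted $\ko$- and $\tmf$-homology groups that arise in the study of anomalies and topological phases are the homotopy groups of a module $M$ over a connective $E_\infty$-ring $R$. Write $\otimes$ for the tensor product over $R$. Such groups are usually computed by filtering $M$ in one of two ways.
\begin{itemize}
\item The \emph{Atiyah--Hirzebruch filtration} is $\AH_n(M)=\tau_{\ge n}R\otimes M$.
\item The \emph{Adams filtration} based on an $R$-algebra $S$ is $\Ad_s(M)=I^{\otimes s}\otimes M$, where $I$ is the fiber of $R\to S$. Its spectral sequence is that of Baker--Lazarev~\cite{BL01}. The main case is $S=H\coloneqq H\F_p$.
\end{itemize}
The first records the ``layer'' of a class, which has physical meaning, while the second is often easier to compute. So it is useful to compare them.

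Debray--Ye--Yu~\cite{DYY26} did this for $\ko$ and for the connective Adams summand $\ell$. They constructed a natural map $\AH_\bullet\Rightarrow\Ad_{g(\bullet)}$ for an explicit function $g$, and used it to build a hastened Adams spectral sequence (HASS) for the Postnikov truncations of these rings. Their method requires $R$ to be \emph{rising}: whenever $\pi_kR\neq0$, the map $\tau_{\ge k+1}R\to\tau_{\ge k}R$ must become null after tensoring with $S$. Their function $g^R(n)$ then counts the nonzero homotopy groups of $R$ below degree $n$.\footnote{This is the reading of the definitions in \cite[\S1.1, \S1.3]{DYY26} that agrees with the formulas given there for $\ko$ and $\ell$.} The condition is restrictive. It fails for $\tmf$, for $\tmf_1(3)$, and for connective self-conjugate $K$-theory $\ksc$. In \cite[\S4.2]{DYY26} they conjecture that their maps are monoidal and that there is a version for $\ksc$.

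In this paper we drop the rising hypothesis, ask for the largest possible $g$, and address both conjectures.

\subsection*{Main results}
Throughout, $R$ is a connective $E_\infty$-ring and $\Fil_R$ is the $\infty$-category of filtered $R$-modules.

\begin{defn}
A nondecreasing function $g\colon\N\to\N$ with $g(0)=0$ is \emph{admissible} if there is a natural transformation
\[
\Phi\colon\AH_\bullet\Longrightarrow\Ad_{g(\bullet)}
\]
of functors $\Mod_R\to\Fil_R$ that is the identity in degree $0$. Let $f(n)\in\N\cup\{\infty\}$ be the least Adams filtration of an element of $\pi_mR$ with $m\ge n$.
\end{defn}

An admissible function gives a map of regraded spectral sequences, and it shows that a class of Atiyah--Hirzebruch filtration $\ge n$ has Adams filtration $\ge g(n)$. Taking $M=R$, we see that \emph{every admissible $g$ satisfies $g\le f$}. The question is how close to $f$ one can get.

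Given an $E_\infty$-map $R\to H$, put $A_*=\pi_*(H\otimes H)$ and
\[
\gamma(n)=\inf\{s : \Ext_{A_*}^{s,t}(\F_p,\F_p)\ne0\text{ for some }t\ge s+n\}.
\]
We say that $R$ is of \emph{finite type} if $\pi_0R$ is $\Z_{(p)}$ or $\Z_p$ and each $\pi_nR$ is finitely generated over $\pi_0R$. A module over such an $R$ is of finite type if it is bounded below with finitely generated homotopy groups. We localize $\ko$, $\ku$, $\ksc$ and $\tmf$ at $p$ where this is needed.

\begin{mainthm}\label{thmA}
Let $S=H$. For every $R$, every nondecreasing function $g\colon\N\to\N$ with $g\le\gamma$ is admissible. If $R$ is of finite type and its Adams spectral sequence has no differentials, then $\gamma=f$, so there are no other admissible functions.
\end{mainthm}

For $\ko$ and $\ell$, the function $\gamma$ is the one in~\cite{DYY26}. When there are differentials, the $E_2$-page can underestimate $f$. The next theorem reaches the upper bound $f$ asymptotically, assumes nothing about the $E_2$-page, and allows any base $S$.

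\begin{mainthm}\label{thmB}
Suppose that $\pi_*R$ is Noetherian, and let $S$ be any $R$-algebra.
\begin{enumerate}
\item The limit $\mu=\lim f(n)/n$ exists in $[0,\infty]$. It is positive if $\pi_nR\to\pi_nS$ is zero for all large $n$, for example if $S=H$. Otherwise $f=0$.
\item There is an admissible $g$ with $g(n)/n\to\mu$. In particular $g(n)/f(n)\to1$ if $0<\mu<\infty$.
\item Suppose also that $S=H$, that $R$ is of finite type, that $\mu<\infty$, and that the Adams $E_\infty$-page of $R$ is a finitely generated algebra. Then there is an admissible $g$ with $f-g$ bounded.
\end{enumerate}
\end{mainthm}

Some error is unavoidable: for $\tmf$ the function $f$ is not admissible (Proposition~\ref{tmf}). The Noetherian hypothesis cannot simply be deleted either (\S\ref{nonnoeth}). For $\tmf$ we give an explicit admissible function with $g(n)\ge n/6$, and $1/6$ is the best slope. For $\ksc$ we find the largest admissible function. It is smaller than the conjectured one, which cannot occur (\S\ref{ss:ksc}).

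Now let $S=H$ and consider products. The \emph{d\'ecalage} of the Adams tower is the filtered module
\[
\Gamma_t(M)=\mathrm{Tot}\,\tau_{\ge t}\bigl(H^{\otimes(\bullet+1)}\otimes M\bigr),\qquad t\in\Z.
\]
Its spectral sequence is the Adams spectral sequence from the $E_2$-page on. For a filtered object $Y$, write $Y\sh s_t=Y_{t+s}$. The monoidality conjecture of \cite{DYY26} asks for a lax symmetric monoidal structure on $\Ad_\bullet$ for which $\Phi$ is monoidal.

\begin{mainthm}\label{thmC}\hfill
\begin{enumerate}
\item For $R=\ko$ at $p=2$, and for $R=\ell$ at any prime, neither $\Ad_\bullet$ nor $\Ad_{\gamma(\bullet)}$ admits a lax symmetric monoidal structure.
\item Let $R$ be of finite type, and let $g\le\gamma$ be nondecreasing and subadditive. For bounded-below $M$, the maps $\Gamma(\AH_nM)\to\Gamma(M)$ lift to a symmetric monoidal natural transformation
\[
\Psi\colon\Gamma(\AH_\bullet M)\Longrightarrow\Gamma(M)\sh{g(\bullet)}
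\]
of lax symmetric monoidal functors with values in towers of $\Gamma(R)$-modules. For $M=R$ the space of such lifts is contractible. Each $\Psi_n$ is homotopic to the map induced by $\Phi_n$, for $\Phi$ as in Theorem~\ref{thmA}.
\end{enumerate}
\end{mainthm}

Part (2) applies to $\ko$, $\ell$, $\ksc$ and $\tmf$ (see \S\ref{s:ex}). In the last theorem, $\tau_{\le n}\Gamma(R)$ is the levelwise truncation.

\begin{mainthm}\label{thmD}
Let $R$ be of finite type and $n\ge0$. For bounded-below $M$, put $\cQ_n(M)=\tau_{\le n}\Gamma(R)\otimes_{\Gamma(R)}\Gamma(M)$.
\begin{enumerate}
\item The functor $\cQ_n$ is lax symmetric monoidal, and $\Gamma\Rightarrow\cQ_n$ is symmetric monoidal.
\item If $M$ is of finite type, the spectral sequence of $\cQ_n(M)$ converges strongly to $\pi_*(\tau_{\le n}R\otimes M)^\wedge_p$. Its $E_2$-page depends only on the $A_*$-comodule $\pi_*(H\otimes M)$.
\item For $R=\ko$ or $\ell$, $\cQ_n(M)$ is the cofiber of the map $\Gamma(\AH_{n+1}M)\sh{-\gamma(n+1)}\to\Gamma(M)$ given by $\Psi_{n+1}$.
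\end{enumerate}
\end{mainthm}

The cofiber in (3) is the filtered model of the HASS; see \cite[\S2.2]{DYY26} and \cite[Remark 3.21]{LWX24}. So that spectral sequence is multiplicative, as predicted in \cite{DYY26}.

Several of our tools come from earlier work. Lemma~\ref{steps} is essentially the induction of \cite[\S1.3]{DYY26}. Theorem~\ref{thmB} is a statement of Artin--Rees type. Its algebraic relative is Levin's theorem~\cite{Lev78} that, over a Noetherian local ring, $\mathfrak m^{n+1}\to\mathfrak m^n$ is zero on $\mathrm{Tor}(-,k)$ for large $n$. The functor $\Gamma$ is the usual filtered model of synthetic spectra \cite{Pst23,GIKR22,vN25}. Levelwise truncation is the vertical $t$-structure of Carrick--Davies~\cite{CD26}, who used it over the sphere to build modified Adams spectral sequences from $\ko$; Theorem~\ref{thmD} adapts their idea. Carrick~\cite{Car25} obtained multiplicative maps of spectral sequences from a connectivity argument of the kind we use for Theorem~\ref{thmC}(2). Hastened spectral sequences go back to \cite{BHHM08} and \cite[\S12.6]{BR21}.

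\subsection*{Outline}
In \S\ref{s:compare} we prove Theorems~\ref{thmA} and~\ref{thmB}, and in \S\ref{s:products} we prove Theorems~\ref{thmC} and~\ref{thmD}. In \S\ref{s:ex} we work through examples. In \S\ref{s:further} we list what remains open.

\section{Comparing the two filtrations}\label{s:compare}

\subsection{The cast}
A \emph{tower} is a functor $\N^{\mathrm{op}}\to\Mod_R$, regarded as a filtered module that is constant in degrees $\le0$. A module is \emph{$c$-truncated} if its homotopy vanishes above degree $c$. The \emph{stem} of $\Ext^{s,t}$ is $t-s$.

A map $u\colon X\to Y$ has \emph{Adams filtration $\ge s$} if it lifts to $\Ad_s(Y)$. We call $u$ \emph{$S$-null} if it has filtration $\ge1$, that is, if $X\to S\otimes Y$ is null. Since $S$ is an algebra, this is equivalent to $S\otimes u\simeq0$. The structure maps of $\Ad_\bullet(Y)$ are $S$-null, and a composite of maps of filtrations $\ge s$ and $\ge s'$ has filtration $\ge s+s'$. A map from $Y$ to an $S$-module factors through $S\otimes Y$. By induction, a map from $Y$ to an iterated extension of $s$ $S$-modules vanishes on $\Ad_s(Y)$.

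Both filtrations of $M$ are obtained from those of $R$ by tensoring with $M$. So $g$ is admissible if and only if there is a map of towers $\tau_{\ge\bullet}R\to\Ad_{g(\bullet)}(R)$ that is the identity in degree $0$. We have two ways to produce maps of towers.

\begin{lem}\label{steps}
Let $X_\bullet$ be a tower and let $g$ be nondecreasing with $g(0)=0$. Suppose each $X_{n+1}\to X_n$ has Adams filtration $\ge g(n+1)-g(n)$. Then there is a map $X_\bullet\to\Ad_{g(\bullet)}(X_0)$ that is the identity in degree $0$.
\end{lem}
\begin{proof}
Given $\phi_n\colon X_n\to\Ad_{g(n)}(X_0)$, put $b=g(n+1)-g(n)$. Let $\phi_{n+1}$ be a lift $X_{n+1}\to\Ad_b(X_n)$ followed by $\Ad_b(\phi_n)$. The resulting square commutes by naturality of $\Ad_b\Rightarrow\mathrm{id}$. No further coherence is needed, because $\N$ is freely generated by the arrows $n\to n+1$.
\end{proof}

\begin{lem}\label{covers}
Let $X_\bullet$ be a tower with $X_0=R$, and let $k\colon\N\to\N$ be nondecreasing. Suppose $R/X_{k(n)}$ is $(n-1)$-truncated for each $n$. Then there is a map of towers $\tau_{\ge\bullet}R\to X_{k(\bullet)}$ over $R$.
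\end{lem}
\begin{proof}
The map of towers $\tau_{\ge n}X_{k(n)}\to\tau_{\ge n}R$ is an equivalence by the long exact sequence. Compose its inverse with $\tau_{\ge n}X_{k(n)}\to X_{k(n)}$.
\end{proof}

\subsection{Proof in the mod $p$ case}
Let $S=H$ and write $H_*X=\pi_*(H\otimes X)$. This is a comodule over the connected Hopf algebra $A_*$. A map is $H$-null exactly when it is zero on $H_*$. The following is the standard minimal resolution.

\begin{lem}\label{minimal}
There is a tower $X_\bullet$ with $X_0=R$ and $H$-null structure maps, whose layers $K_s=X_s/X_{s+1}$ are $H$-modules with $\pi_mK_s\cong\Ext_{A_*}^{s,s+m}(\F_p,\F_p)$.
\end{lem}
\begin{proof}
Given a bounded-below $X_s$, let $V\subset H_*X_s$ be the primitives. Realize a linear retraction $H_*X_s\to V$ by a map of $H$-modules $H\otimes X_s\to K_s$, and let $X_{s+1}$ be the fiber of $X_s\to K_s$. The comodule map $H_*X_s\to H_*K_s=A_*\otimes_{\F_p} V$ is an isomorphism on primitives. It is therefore injective, since the lowest-degree elements of its kernel would be primitive. So $X_{s+1}\to X_s$ is $H$-null, and the $\Sigma^sH_*K_s$ form a cofree resolution of $\F_p$ whose differentials vanish on primitives.
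\end{proof}

For $R$ of finite type, the Adams spectral sequence of a module of finite type converges strongly to its $p$-completed homotopy \cite[\S2]{BL01}, \cite[\S1.1]{DYY26}. So $f(n)$ is the least filtration of a nonzero class of the $E_\infty$-page of $R$ in stems $\ge n$.

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $X_\bullet$ be as in Lemma~\ref{minimal}. The module $R/X_{g(n)}$ is built from the $K_s$ with $s<g(n)\le\gamma(n)$, so it is $(n-1)$-truncated. Lemmas~\ref{covers} and~\ref{steps} give
\[
\tau_{\ge\bullet}R\longrightarrow X_{g(\bullet)}\longrightarrow\Ad_{g(\bullet)}(R).
\]
If $R$ is of finite type and $E_2=E_\infty$, then $\gamma=f$ by the preceding paragraph.
\end{proof}

\subsection{Proof in the Noetherian case}
Now $S$ is arbitrary. In place of the minimal resolution, we use a tower built from a system of parameters for $\pi_*R$. Write $\circledast$ for Day convolution, so that $(X\circledast Y)_s=\operatorname{colim}_{i+j\ge s}X_i\otimes Y_j$. The functors $\gr$ and $X\mapsto X_0$ on towers are symmetric monoidal.

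\begin{lem}\label{day}
If the towers $X$ and $Y$ have $S$-null structure maps, so does $X\circledast Y$.
\end{lem}
\begin{proof}
The tower $S\otimes X$ has null structure maps. It is therefore a sum of towers $W^i$, where $W^i$ is $V_i=S\otimes X_i$ in degree $i$ and zero in the other degrees $\ge0$. Hence $S\otimes(X\circledast Y)\simeq\bigoplus_iW^i\circledast Y$. The summand with $i=0$ is $X_0\otimes S\otimes Y$, whose structure maps are null by the hypothesis on $Y$. For $i>0$, the summand is $V_i\otimes\gr_{s-i}Y$ in degree $s$, and the maps $\gr_{j+1}Y\to\gr_jY$ are always null.
\end{proof}

For $x\in\pi_NR$, let $F(x)$ be the tower $\cdots\xrightarrow{x}\Sigma^{2N}R\xrightarrow{x}\Sigma^NR\xrightarrow{x}R$.

\begin{prop}\label{koszul}
Suppose that $\pi_*R$ is Noetherian. Let $N>0$, and let $x_1,\dots,x_d\in\pi_NR$ have Adams filtration $\ge a$. Suppose that $\pi_*R/(x_1,\dots,x_d)$ is bounded above. Then there is a constant $c$ with the following properties.
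\begin{enumerate}
\item Some admissible function satisfies $g(n)\ge a(n-c)/N$ for all $n$.
\item For all $m,j\ge0$, the map $\tau_{\ge m+j}R\to\tau_{\ge m}R$ has Adams filtration $\ge a(j-c)/N$.
\end{enumerate}
\end{prop}
\begin{proof}
We may assume $a\ge1$. Put $F=F(x_1)\circledast\dots\circledast F(x_d)$ and $K=R/x_1\otimes\dots\otimes R/x_d$. Then $F_0=R$, and $\gr_kF$ is a finite sum of copies of $\Sigma^{kN}K$.

We first map $F$ to the Adams tower. Each $x_i$ is a composite of $a$ $S$-null maps. Splicing suspensions of this factorization gives a tower $G^i$ with $S$-null structure maps and $G^i_{a\bullet}=F(x_i)_\bullet$. Put $G=G^1\circledast\dots\circledast G^d$. The colimit formula gives a map $F_\bullet\to G_{a\bullet}$, and Lemmas~\ref{day} and~\ref{steps} give a map $G_\bullet\to\Ad_\bullet(R)$. So we have a map
\begin{equation}\label{FtoAd}
F_\bullet\longrightarrow\Ad_{a\bullet}(R)
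\end{equation}
that is the identity in degree $0$.

Next we bound the layers of $F$. The $\pi_*R$-module $\pi_*K$ is finitely generated, and each $x_i^2$ annihilates it. The ring $\pi_*R/(x_1^2,\dots,x_d^2)$ is bounded above, so $K$ is $c$-truncated for some $c$. Enlarge $c$ so that $c\ge d(N+1)$. Then $K$ has finitely many cells, all of dimension $\le c$, so $K\otimes\tau_{<m}R$ is $(m+c)$-truncated. The fiber sequence
\[
K\otimes\tau_{\ge m}R\longrightarrow K\longrightarrow K\otimes\tau_{<m}R
\]
shows that $K\otimes\tau_{\ge m}R$ is $(m+c)$-truncated for every $m\ge0$. Hence $(R/F_k)\otimes\tau_{\ge m}R$ is $(m+c+(k-1)N)$-truncated.

Put $k(j)=\max(0,\lceil(j-c)/N\rceil)$. Then $(R/F_{k(j)})\otimes\tau_{\ge m}R$ is $(m+j-1)$-truncated. For $m=0$, Lemma~\ref{covers} and~\eqref{FtoAd} show that $n\mapsto ak(n)$ is admissible, which gives (1). For general $m$, the map $\tau_{\ge m+j}R\to\tau_{\ge m}R$ lifts to $F_{k(j)}\otimes\tau_{\ge m}R$. Now \eqref{FtoAd} gives (2).
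\end{proof}

The constant in (2) does not depend on $m$. This lets us use different parameters in different parts of the Whitehead tower.

\begin{proof}[Proof of Theorem~\ref{thmB}]
The $\pi_0R$-algebra $\pi_*R$ has finitely many generators of positive degree. Let $e>0$ be a common multiple of their degrees, and define
\[
\mu=\sup\{f(N)/N : N>0,\ e\mid N\}.
\]
Since $f$ is nondecreasing,
\begin{equation}\label{upper}
f(n)\le\mu\,(n+e)\qquad\text{for all }n.
\end{equation}
Let $b(j)$ be the infimum over $m\ge0$ of the Adams filtrations of $\tau_{\ge m+j}R\to\tau_{\ge m}R$. Taking $m=0$ gives $b(j)\le f(j)$.

Let $N$ be a positive multiple of $e$, and let $x_1,\dots,x_d$ generate the $\pi_0R$-module $\pi_NR$. The ideal they generate contains a power of each algebra generator, so the quotient is bounded above. Proposition~\ref{koszul}(2) applies for every integer $a\le f(N)$, and gives $\liminf b(j)/j\ge f(N)/N$. Together with \eqref{upper}, this shows
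\[
\lim b(j)/j=\lim f(j)/j=\mu .
\]
Also, $f(n)\ge1$ exactly when $\pi_mR\to\pi_mS$ is zero for all $m\ge n$. This proves (1).

For (2), put $n_j=1+2+\dots+j$ and $s_j=\sum_{i=1}^j\min(b(i),i^2)$. The map $\tau_{\ge n_j}R\to\tau_{\ge n_{j-1}}R$ has filtration $\ge s_j-s_{j-1}$. Lemma~\ref{steps} gives a map of towers $\tau_{\ge n_\bullet}R\to\Ad_{s_\bullet}(R)$. Precomposing with $\tau_{\ge n}R\to\tau_{\ge n_j}R$, we see that
\[
g(n)=s_j\qquad(n_j\le n<n_{j+1})
\]
is admissible. By the Stolz--Ces\`aro theorem $s_j/n_j\to\mu$, and $n_{j+1}/n_j\to1$. So $g(n)/n\to\mu$.

For (3), write $F^s\pi_n$ for the classes in $\pi_n=\pi_nR$ of Adams filtration $\ge s$. The associated graded ring is the $E_\infty$-page. Choose finitely many bihomogeneous generators of positive filtration for it, and represent them by classes $y_i$ of degree $|y_i|$ and filtration $\sigma_i$. Those of degree $0$ are multiples of $p$. Let $J$ be the ideal generated by the $y_i$ with $|y_i|>0$ and $\sigma_i\ge\mu|y_i|$. The other generators of positive degree satisfy $\sigma_i\le\mu'|y_i|$ for some $\mu'<\mu$.

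Let $n$ be large enough that $f(n)>\mu'n$. Every monomial of stem $n$ and filtration $s\ge f(n)$ then has a factor in $J+(p)$. So $F^s\pi_n\subset J+p\pi_n+F^{s+1}\pi_n$ for all such $s$, while $F^{f(n)}\pi_n=\pi_n$. By strong convergence and compactness of $(\pi_n)^\wedge_p$, we have $F^s\pi_n\subset p\pi_n$ for large $s$. Nakayama's lemma now gives $\pi_n\subset J$. Thus $\pi_*R/J$ is bounded above.

Replace the generators of $J$ by powers of a common degree $N$. These have filtration $\ge\lceil\mu N\rceil$, and the quotient by them is still bounded above. Proposition~\ref{koszul}(1) gives an admissible $g$ with $g(n)\ge\mu(n-c)$. By \eqref{upper}, $f-g\le\mu(c+e)$.
\end{proof}

\section{Products and hastened spectral sequences}\label{s:products}
In this section $S=H$.

\subsection{The Adams tower is not commutative}
The Adams tower has an associative product, given by concatenation; see \cite[\S10.3]{Law24}. The obstruction to commutativity is the familiar fact that power operations lower Adams filtration~\cite{BMMS86}.

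\begin{proof}[Proof of Theorem~\ref{thmC}(1)]
Let $T$ be $\Ad_\bullet(R)$ or $\Ad_{\gamma(\bullet)}(R)$. A lax symmetric monoidal structure on the functor would make $T$ a commutative algebra in $\Fil_R$. Then $T_0$ is an $E_\infty$-$R$-algebra which is free of rank one, so its unit is an equivalence.

Choose $k$ with $T_k=\Ad_1(R)$ and $T_{pk}=\Ad_s(R)$ for some $s\ge2$. We can take $k=2p-2$ for $\Ad_{\gamma(\bullet)}(\ell)$, and $k=1$ in the other cases. The class $p\in\pi_0R$ lifts to $T_k$. So the total power operation $P(p)\in R^0(BC_p)$ factors through $(T_k^{\otimes p})_{hC_p}\to T_{pk}$, and has Adams filtration $\ge2$. Base change does not lower Adams filtration, and $\ko$ maps to $\ku_{(2)}=\ell$. It therefore suffices to show that this is impossible for $\ell$.

Let $Y=S^{2p-1}/C_p\subset BC_p$. Let $E=\ell/X_2$, with $X_\bullet$ as in Lemma~\ref{minimal}. The homotopy of $E$ lies in degrees $0$ and $2p-2$, and $\pi_{2p-2}E=\F_p\{v_1\}$. By the Atiyah--Hirzebruch spectral sequence, $\widetilde\ell^0(Y)\to\widetilde E^0(Y)$ is the reduction map
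\[
H^{2p-2}(Y;\Z_{(p)})\longrightarrow H^{2p-2}(Y;\F_p),
\]
which is an isomorphism. Classes of filtration $\ge2$ vanish in $E$-cohomology. So $P(p)-p^p$ would be zero in $\widetilde\ell^0(Y)$.

This class comes from stable cohomotopy, so it would also be zero in $p$-local $K$-theory. There $P(p)$ is the permutation representation $(\mathbb C^p)^{\otimes p}=p+(p^{p-1}-1)\rho$, where $\rho$ is the regular representation \cite[Ch.~VIII]{BMMS86}. Let $L$ be the standard character and $z=L-1$. By \cite[\S2.7]{Ati67},
\[
\KU^0(Y)=\Z[z]/(z^p,(1+z)^p-1)=\Z[z]/(z^p,pz).
\]
In this ring $\rho-p=z^{p-1}$. So $P(p)-p^p=(p^{p-1}-1)z^{p-1}\ne0$, a contradiction.
\end{proof}

\begin{rem}
For $\ko$, dropping commutativity does not help: no $\Phi$ with $g=\gamma$ respects the concatenation product, even on homotopy groups. Indeed $\gamma(i)=i$ for $i\le3$. The class $\Phi_1(\eta)\in\pi_1I$ has nonzero image in $H_1I$, because $\eta$ has filtration exactly $1$. By the K\"unneth theorem its cube is nonzero in $\pi_3(I^{\otimes3})$. But $\eta^3=0$ in $\pi_3\tau_{\ge3}\ko$.
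\end{rem}

\subsection{D\'ecalage}
For the rest of the section, $R$ is of finite type and all modules are bounded below. We use the following standard properties of $\Gamma$; see \cite{GIKR22}, \cite{Ant24} and \cite[\S2.5]{vN25}. It is lax symmetric monoidal, being a composite of such functors. It is complete, meaning $\lim_t\Gamma_t(M)=0$. For $t\ll0$, $\Gamma_t(M)$ is the $H$-nilpotent completion of $M$. Finally, $\gr\,\Gamma(M)$ is the totalization of the cobar complex of $H_*M$, so
\begin{equation}\label{grGamma}
\pi_m\gr_t\Gamma(M)=\Ext_{A_*}^{t-m,t}(\F_p,H_*M).
\end{equation}

Let $\cD$ be the $\infty$-category of $\Gamma(R)$-modules in $\Fil_R$. The object $\Gamma(\Sigma^kR)=\Sigma^k\Gamma(R)\sh{-k}$ is free on one generator, and $\Map_\cD(\Gamma(\Sigma^kR),Z)=\Omega^{\infty+k}Z_k$.

\begin{lem}\label{gammafacts}\hfill
\begin{enumerate}
\item If $X$ is $n$-connective, so is each $\Gamma_t(X)$. If $\Ext_{A_*}(\F_p,H_*X)$ lies in stem $n$, each $\Gamma_t(X)$ has homotopy only in degree $n$.
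\item $\Gamma$ preserves cofiber sequences that are short exact on $H_*$. If $u\colon X\to Y$ is $H$-null with cofiber $Z$, there is a cofiber sequence $\Gamma(X)\sh{-1}\to\Gamma(Y)\to\Gamma(Z)$. Its first map is a lift $\Gamma(X)\to\Gamma(Y)\sh1$ of $\Gamma(u)$.
\item Let $X$ be $n$-connective and of finite type. Then $\Gamma(X)$ is the colimit of a sequence $0=C^{n-1}\to C^n\to\cdots$ in $\cD$, where $C^k/C^{k-1}$ is a finite sum of copies of $\Gamma(\Sigma^kR)$ and $\Gamma(X)/C^k$ is levelwise $(k+1)$-connective.
\item If $X$ is of finite type, $\Gamma(X)\otimes_{\Gamma(R)}\Gamma(M)\to\Gamma(X\otimes M)$ is an equivalence for all $M$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We have $\Gamma_t=\lim_k\Gamma_t/\Gamma_{t+k}$. By \eqref{grGamma}, the terms of this limit have the stated property, and the transition maps are onto on $\pi_n$. The Milnor sequence gives the claim.

(2) Such a sequence is short exact on homotopy after tensoring with each $H^{\otimes(j+1)}$, so $\tau_{\ge t}$ preserves it. For the second claim, apply this to $Y\to Z\to\Sigma X$ and use $\Gamma_t(\Sigma X)=\Sigma\Gamma_{t-1}(X)$.

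(3) We build a minimal cell structure, as in \cite[\S2]{Bak20}. Start with $X^{n-1}=0$. Suppose that $X^{k-1}\to X$ is injective on $H_*$, with $k$-connective cofiber $Y$ of finite type. A minimal generating set of $\pi_kY$ gives a map $P\to Y$ from a finite sum of copies of $\Sigma^kR$. This map is onto on $\pi_k$ and injective on $H_*$. Then $X^k=X\times_YP$ has the same properties with $k$ increased by one, and $X^k/X^{k-1}=P$. Put $C^k=\Gamma(X^k)$ and apply (1) and (2).

(4) The claim holds for $X=\Sigma^kR$. The cofiber sequences in the proof of (3) remain short exact on $H_*$ after tensoring with $M$. So by (2) the claim holds for each $X^k$. By (1), the levelwise connectivity of both sides for $X/X^k$ tends to infinity with $k$.
\end{proof}

By (2), a lift of $X\to Y$ to $\Ad_s(Y)$ induces a lift $\Gamma(X)\to\Gamma(Y)\sh s$. This is the meaning of ``the map induced by $\Phi_n$'' in Theorem~\ref{thmC}.

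\subsection{Proof of monoidality}
\begin{proof}[Proof of Theorem~\ref{thmC}(2)]
We first treat $M=R$. Consider three towers in $\cD$:
\[
U_n=\Gamma(\tau_{\ge n}R),\qquad B'_n=\Gamma(R)\sh{g(n)},\qquad B_n=\Gamma(R).
\]
All three are commutative algebras under Day convolution. For $B'$, this is because subadditivity makes $(n,t)\mapsto t+g(n)$ a lax symmetric monoidal functor $\N^{\mathrm{op}}\times\Z^{\mathrm{op}}\to\Z^{\mathrm{op}}$. The maps $U\to B$ and $B'\to B$ are maps of commutative algebras, and we must lift the first through the second.

Let $\cD_{\ge n}\subset\cD$ be generated under colimits and extensions by the $\Gamma(\Sigma^kR)$ with $k\ge n$. Then $\cD_{\ge n}\otimes\cD_{\ge n'}\subset\cD_{\ge n+n'}$. Let $\cK$ be the class of towers $Y$ with $Y_n\in\cD_{\ge n}$ for all $n$. It contains the unit and is closed under colimits and Day convolution. By Lemma~\ref{gammafacts}(3), it contains $U$.

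Let $W$ be the cofiber of $B'\to B$. We claim that
\begin{equation}\label{orth}
\Map_\cD(Y,W_m)\simeq *\qquad\text{for }Y\in\cD_{\ge n}\text{ and }n\ge m.
\end{equation}
It suffices to take $Y=\Gamma(\Sigma^kR)$ with $k\ge m$. So we must show that $\Gamma_k(R)/\Gamma_{k+g(m)}(R)$ has no homotopy in degrees $j\ge k$. By \eqref{grGamma}, its $j$th homotopy group is built from subquotients of $\Ext^{t-j,t}_{A_*}(\F_p,\F_p)$ with $t<k+g(m)$. These groups have stem $j\ge m$ and filtration $t-j<g(m)\le\gamma(m)$, so they vanish. This proves~\eqref{orth}.

For $Y\in\cK$, the space $\Map(Y,W)$ is a limit of the spaces $\Map_\cD(Y_n,W_m)$ with $n\ge m$. It is therefore contractible, and $\Map(Y,B')\to\Map(Y,B)$ is an equivalence. The bar resolution writes $U$ as a geometric realization of free commutative algebras on objects of $\cK$ \cite[\S4.7]{HA}. Hence
\[
\Map_{\mathrm{CAlg}}(U,B')\longrightarrow\Map_{\mathrm{CAlg}}(U,B)
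\]
is an equivalence. So the lift $U\to B'$ exists, and the space of lifts is contractible.

For general $M$, define $\Psi$ to be
\[
\Gamma(\AH_\bullet M)\xleftarrow{\ \simeq\ }U\otimes_{\Gamma(R)}\Gamma(M)\longrightarrow B'\otimes_{\Gamma(R)}\Gamma(M)\simeq\Gamma(M)\sh{g(\bullet)}.
\]
The first map is an equivalence by Lemma~\ref{gammafacts}(4), and all three maps are symmetric monoidal natural transformations. Finally, $\Phi_n$ induces a lift $U_n\to B'_n$, which is homotopic to ours by~\eqref{orth}. The lift that it induces for $M$ is obtained by tensoring with $\Gamma(M)$, so it is $\Psi_n$.
\end{proof}

On the Adams $E_r$-pages with $r\ge2$, the maps $\Psi_n\colon E_r^{s}(\AH_nM)\to E_r^{s+g(n)}(M)$ therefore obey a product formula. We have $\Psi_{n+n'}(xy)=\Psi_n(x)\Psi_{n'}(y)$ if $g(n+n')=g(n)+g(n')$, and $\Psi_{n+n'}(xy)=0$ otherwise.

\subsection{The hastened spectral sequence of a truncation}
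\begin{proof}[Proof of Theorem~\ref{thmD}]
(1) Day convolution preserves levelwise connectivity, and $\Gamma(R)$ is levelwise connective. So $T=\tau_{\le n}\Gamma(R)$ is a commutative $\Gamma(R)$-algebra \cite[\S2.2.1]{HA}, and $\cQ_n$ is $\Gamma$ followed by base change to $T$.

(2) The Milnor sequence shows that $T$ is complete. Apply Lemma~\ref{gammafacts}(3) to $M$. Each $T\otimes_{\Gamma(R)}C^k$ is a finite extension of shifts of $T$, so it is complete. The cofiber of its map to $\cQ_n(M)$ is levelwise $(k+1)$-connective. Hence $\lim_t\cQ_n(M)_t$ is $k$-connective for every $k$, and so it is zero.

Each $\pi_m\gr_tT$ is a quotient of the finite group $\pi_m\gr_t\Gamma(R)$. The same cell structure then shows that $\gr_t\cQ_n(M)$ has finite homotopy groups and vanishes for $t\ll0$. By \cite[Theorem 7.1]{Boa99}, the spectral sequence converges strongly to the homotopy of the colimit. That colimit is
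\[
\tau_{\le n}R^\wedge_p\otimes_{R^\wedge_p}M^\wedge_p\simeq(\tau_{\le n}R\otimes M)^\wedge_p,
\]
since completion is base change to $R^\wedge_p$ on modules of finite type. The $E_2$-page is the homotopy of $\gr\,T\otimes_{\gr\,\Gamma(R)}\gr\,\Gamma(M)$, which depends only on the cobar complex of $H_*M$.

(3) By Lemma~\ref{gammafacts}(4), it suffices to show that $\Psi_k$ identifies $\Gamma(\tau_{\ge k}R)\sh{-\gamma(k)}$ with $\tau_{\ge k}\Gamma(R)$. By the uniqueness in \eqref{orth}, we may use any lift in place of $\Psi_k$. We induct on $k$. If $\pi_kR=0$, then $\gamma(k+1)=\gamma(k)$ and nothing changes.

If $\pi_kR\ne0$, then $\gamma(k+1)=\gamma(k)+1$. The map $\tau_{\ge k+1}R\to\tau_{\ge k}R$ is $H$-null, because $\ko$ and $\ell$ are rising \cite[\S1.3]{DYY26}. Lemma~\ref{gammafacts}(2) gives a cofiber sequence
\[
\Gamma(\tau_{\ge k+1}R)\sh{-1}\longrightarrow\Gamma(\tau_{\ge k}R)\longrightarrow\Gamma(\Sigma^kH\pi_kR).
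\]
The Ext groups of $H\F_p$ and $H\Z_{(p)}$ lie in stem $0$. For the latter, this is because multiplication by $p$ is $H$-null with cofiber $H$. By Lemma~\ref{gammafacts}(1), the right term is levelwise concentrated in degree $k$, and the left term is levelwise $(k+1)$-connective. So the left term is $\tau_{\ge k+1}$ of the middle one.
\end{proof}

\section{Worked examples}\label{s:ex}
Let $S=H$. To apply Theorem~\ref{thmA}, find a nondecreasing $m\colon\N\to\N$ such that $\Ext^s_{A_*}(\F_p,\F_p)$ lies in stems $\le m(s)$. Then
\[
g(n)=\min\{s:m(s)\ge n\}
\]
is admissible. If $m$ is superadditive, then $g$ is subadditive and Theorem~\ref{thmC}(2) applies. This holds in each row of the following table, where the entries of a tuple are indexed from $j=0$.
\begin{center}
\begin{tabular}{lll}
\toprule
$R$ & $m$ & comparison with $f$\\
\midrule
$\ko_{(2)}$ & $m(4k+j)=8k+(0,1,2,4)_j$ & $g=f$\\
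polynomial, top degree $D$ & $m(s)=Ds$ & $g=f$\\
$\ksc_{(2)}$ & $m(2k+j)=4k+(0,1)_j$ & $g=f$\\
$\tmf_{(2)}$ & $m(8k+j)=48k+(0,3,6,15,20,25,30,35)_j$ & $f-g<32$\\
\bottomrule
\end{tabular}
\end{center}
The first row follows from the collapse of the spectral sequence at
\[
\E=\Ext_{\cA(1)}(\F_2,\F_2)=\F_2[h_0,h_1,v,w]/(h_0h_1,\,h_1^3,\,h_1v,\,v^2+h_0^2w),
\]
whose generators have (stem, filtration) equal to $(0,1)$, $(1,1)$, $(4,3)$ and $(8,4)$.

\subsection{Polynomial rings}
Suppose that $\pi_*R=\Z_{(p)}[x_1,\dots,x_d]$ with generators of positive even degree, the largest being $D$. By Lemma~\ref{day}, $F(p)\circledast F(x_1)\circledast\dots\circledast F(x_d)$ is an Adams resolution. Its $s$th layer has one even suspension of $H$ for each monomial of length $s$ in $p,x_1,\dots,x_d$; compare \cite{BL01}. There are no differentials, so $\gamma(n)=f(n)=\lceil n/D\rceil$. This covers $\ell$, $\ku$ at every prime, and $\tmf_1(3)$ at $2$, where $D=6$.

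\subsection{Topological modular forms}
Let $R=\tmf_{(2)}$. Then $A_*$ is dual to $\cA(2)$, and the Adams spectral sequence of $R$ is the classical one \cite[\S1]{Bak20}. By Shimada--Iwai~\cite{SI67} (see \cite[Ch.~3]{BR21}), its $E_2$-page has the following thirteen algebra generators. We write $\bar g$ and $\bar\gamma$ for the classes usually called $g$ and $\gamma$.
\[
\begin{array}{l|ccccccccccccc}
&h_0&h_1&h_2&c_0&\alpha&\beta&w_1&d_0&e_0&\bar g&\bar\gamma&\delta&w_2\\\hline
\text{stem}&0&1&3&8&12&15&8&14&17&20&25&32&48\\
s&1&1&1&3&3&3&4&4&4&4&5&7&8\\
6s-\text{stem}&6&5&3&10&6&3&16&10&7&4&5&10&0
\end{array}
\]
We also use these facts from \cite[Chs.~5 and~9]{BR21}. The powers of $w_2^4$ are nonzero at $E_\infty$. There is a differential $d_2(\beta)=h_0d_0\ne0$. The group $\pi_{14}R=\Z/2$ is generated by a class $\kappa$ detected by $d_0$. Both $\pi_*R$ and the $E_\infty$-page are finitely generated algebras.

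\begin{prop}\label{tmf}
The function $g$ given by the last row of the first table is admissible for $\tmf_{(2)}$. It satisfies $n/6\le g(n)\le f(n)<n/6+32$, and $g(n)=f(n)$ when $192\mid n$. The function $f$ is not admissible.
\end{prop}
\begin{proof}
Call $6s-\text{stem}$ the defect of a monomial. A monomial with two or more factors other than $w_2$ has defect $\ge6$. Equality holds only for $h_2^2$, $h_2\beta$ and $\beta^2$ times powers of $w_2$, where $s\equiv2,4,6\pmod8$. Checking the monomials with one such factor against the table, we find that a monomial with $s\equiv j\pmod 8$ has defect at least $(0,3,6,3,4,5,6,7)_j$. This is the stated bound $m$, so $g$ is admissible and $g(n)\ge n/6$. The classes $w_2^{4k}$ give $f(192k)\le32k$, and the remaining comparisons follow.

The only class of $E_2$ with $s\le3$ in stems $\ge14$ is $\beta$, which does not survive. So $f(14)=4$. Suppose that $\tau_{\ge14}R\to R$ had filtration $\ge4$. It would then lift to the stage $X_4$ of the minimal resolution, and $\kappa$ would lift to a class $\tilde\kappa\in\pi_{14}X_4$ of order $2$. The Adams $E_2$-page of $X_4$ is the part $s\ge4$ of that of $R$, and $\tilde\kappa$ is detected by $d_0$. The class $h_0d_0$ lies only one filtration above the bottom row, so no differential hits it. Hence $2\tilde\kappa\ne0$, a contradiction.
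\end{proof}

\subsection{Self-conjugate $K$-theory}\label{ss:ksc}
Let $R=\ksc$ be the $2$-local connective cover of $\KU^{h\Z}$, where $\Z$ acts by complex conjugation. It is an $E_\infty$-$\ko$-algebra with underlying module $\ko/\eta^2$ \cite[\S6]{Hys26}, and it maps to $\ku$. For $n\equiv0,1,2,3\pmod4$, the group $\pi_nR$ is $\Z_{(2)}$, $\Z/2$, $0$, $\Z_{(2)}$ respectively. The map $\pi_{4j}R\to\pi_{4j}\ku$ is an isomorphism.

\begin{prop}\label{ksc}
For $\ksc$ we have $\gamma=f$, with values $2j$, $2j+1$, $2j+2$, $2j+2$ at $n=4j$, $4j+1$, $4j+2$, $4j+3$. This is therefore the largest admissible function.
\end{prop}
\begin{proof}
Put $L=H\otimes_{\ko}R$ and $B_*=\pi_*(H\otimes_{\ko}H)=\cA(1)_*$. Then $\pi_*L=\F_2[x]/x^2$ with $|x|=3$. The class $x$ is a comodule primitive, because $\cA(1)$ is generated in degrees $1$ and $2$. So it maps to zero in $B_*$.

We have $H\otimes_RH\simeq(H\otimes_{\ko}H)\otimes_LH$. The $E^2$-page of the K\"unneth spectral sequence is free over $B_*$ on classes $y_j\in\mathrm{Tor}_j$ of total degree $4j$. The differential $d^r(y_j)$ lies in $B_{4r-1}y_{j-r}$, which is zero for $r\ge2$. So $A_*$ is free over $B_*$. Comparing with the K\"unneth spectral sequence for $C_*=\pi_*(H\otimes_LH)$ shows that the map $R\to L$ induces $A_*\otimes_{B_*}\F_2\cong C_*$. Thus $B_*\to A_*\to C_*$ is an extension of Hopf algebras.

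The fiber of $L\to H$ is $\Sigma^3H$. So Lemma~\ref{minimal}, applied to $L$, gives $\Ext_{C_*}(\F_2,\F_2)=\F_2\{1,z\}$ with $z\in\Ext^{1,4}$. The Cartan--Eilenberg spectral sequence \cite[A1.3.14]{Rav86} therefore reduces to a long exact sequence
\begin{equation}\label{kscLES}
\cdots\to\E^{s-2,t-4}\xrightarrow{\ \theta\ }\E^{s,t}\to\Ext^{s,t}_{A_*}(\F_2,\F_2)\to\E^{s-1,t-4}\to\cdots,
\end{equation}
where $\theta\in\E^{2,4}$ is $0$ or $h_1^2$. If $\theta=0$, then $h_1^2$ is a nonzero permanent cycle for $R$. It cannot be a boundary, since $\Ext^0$ lies in stem $0$. This contradicts $\pi_2R=0$. So $\theta=h_1^2$.

By \eqref{kscLES}, the lowest classes in stems $4j$ and $4j+3$ have filtrations $2j$ and $2j+2$. Stem $4j+1$ contains a single class, of filtration $2j+1$, and stem $4j+2$ is empty. This computes $\gamma$. Since $\pi_{4j+1}R\ne0$, we have $f(4j+1)\le2j+1$. The generator of $\pi_{4j}\ku$ has filtration $2j$, so $f(4j)\le2j$. As $f$ is nondecreasing, $f\le\gamma$, and Theorem~\ref{thmA} gives $\gamma\le f$.
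\end{proof}

The conjecture on $\ksc$ in \cite[\S4.2]{DYY26} uses the function $g^{\ksc}$, for which $g^{\ksc}(8)=6$. Its target is the hastened filtration of $\ko/\eta^2$, whose $E_2$-page also sits in the sequence~\eqref{kscLES}. The Bott class in $\pi_8$ is detected there by $w$, in filtration $4$: this class is not divisible by $h_1^2$, and stem $9$ is empty below filtration $5$. So the conjectured map does not exist. Proposition~\ref{ksc} is a sharp replacement, with the $\ksc$-module Adams filtration as target. The second part of that conjecture asks for a HASS for the truncations of $\ksc$, and Theorem~\ref{thmD} provides one.

\subsection{A non-Noetherian ring}\label{nonnoeth}
Let $R$ be the trivial square-zero extension $H\Z\oplus\bigoplus_{i\ge1}\Sigma^iH(\Z/p^\infty)$. Every class of positive degree is divisible by all powers of $p$, so $f(1)=\infty$.

For $n\ge1$, consider the $R$-algebra $R'=H\otimes_{H\Z}(H\Z\oplus\Sigma^nH(\Z/p^\infty))$. Its homotopy is $\F_p$ in degrees $0$ and $n+1$, so it is an extension of two $H$-modules. Hence $\Ad_2(R)\to R'$ is null. But $\tau_{\ge n}R\to R'$ is nonzero, already as a map of $H\Z$-modules, because $H\otimes_{H\Z}H(\Z/p^\infty)\ne0$. So every admissible function is bounded by $1$.

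\section{Further directions}\label{s:further}
We do not know whether $f-g$ can be made bounded for every Noetherian $\pi_*R$ with $\mu<\infty$. Proposition~\ref{koszul} gives this whenever the slope $\mu$ is attained by a system of parameters. In general we have proved only that the error is $o(n)$.

We also do not know whether a largest admissible function always exists. For $\tmf$, Proposition~\ref{tmf} determines the best value at each $n$ only up to a bounded error. Finally, we have not treated the equivariant and motivic conjectures of \cite[\S4.2]{DYY26}.

\end{document}
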